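\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\Gpd}{n\text{-}\mathcal{G}\mathit{pd}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\Tn}{\Theta_0^{\leq n}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\cosk}{cosk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Mthm}{Main theorem}
\newtheorem*{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\numberwithin{equation}{section}

\begin{document}
\title{On the homotopy hypothesis via acyclic models}
\author{Claude}
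\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Henry and Lanari: whenever Grothendieck $n$-groupoids carry their canonical left semi-model structure, it is Quillen equivalent to the model category for homotopy $n$-types. We show that a simplicial nerve is inverse to the fundamental $n$-groupoid functor, up to explicit natural weak equivalences. The argument works for every coherator and every $0\leq n\leq\infty$, and it does not use cylinder categories.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In \cite{Gr}, Grothendieck proposed an algebraic notion of higher groupoid, and predicted that the fundamental $n$-groupoid should identify the homotopy theory of $n$-types with that of $n$-groupoids. In the formulation of Maltsiniotis \cite{MA} and Ara \cite{AR}, such a groupoid is a globular set equipped with the operations of a \emph{coherator}. This is a theory in which every admissible pair of operations is connected by a higher one, and which is built by adjoining such connecting operations freely.

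Lanari \cite{EL} studied a canonical left semi-model structure on $n$-groupoids, and constructed it for $3$-groupoids of a suitable type. Henry \cite{Hen} proved that, for $n=\infty$, the existence of this structure implies the homotopy hypothesis, and Henry and Lanari \cite{HL} proved the same implication for finite $n$. The recent preprint \cite{OAI} establishes existence for $n=\infty$, and then appeals to \cite{Hen} for the comparison with spaces. Our purpose is to give a simpler proof of the comparison, for all $n$ at once (Theorem \ref{main thm}).

\begin{Mthm}
Let $0\leq n\leq\infty$, and fix an $n$-coherator whose category of models $\Gpd$ admits the canonical left semi-model structure. Then there is a Quillen equivalence
\[L\colon \sSet_{\leq n}\rightleftarrows \Gpd\colon N\]
with the model category for homotopy $n$-types. On the associated $(\infty,1)$-categories, $|N(-)|$ is an equivalence whose inverse is the fundamental $n$-groupoid functor $\Pi$.
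\end{Mthm}

With the existence results just quoted, this recovers the following conclusions of \cite{HL} and \cite{OAI}.

\begin{Cor}
The homotopy hypothesis holds for the $3$-groupoids of \cite{EL} and for Grothendieck $\infty$-groupoids.
\end{Cor}

The proof in \cite{HL} first removes the equations in dimension $n$ by passing to $(n+1)$-coskeletal groupoids. It then compares two universal properties in the homotopy theory of cylinder categories of \cite{Hen}. This calls for path objects and homotopy slices of cylinder categories, and for a second algebraic model of $n$-types, obtained by localizing a right semi-model structure on semi-simplicial sets. We need none of these. Apart from the definitions, we only use standard facts on model categories and Kan complexes.

The idea is as follows. The semi-model structure gives each $n$-groupoid $X$ a space $SX=|NX|$ with the same homotopy groups, and each cell $x$ of $X$ determines a disc $e(x)$ in $SX$. The difficulty is that the resulting map of globular sets $X\to\Pi SX$ has no reason to respect the operations. We therefore replace it by its mapping path space $PX$, whose cells are the pairs consisting of a cell $x$ and a homotopy starting at $e(x)$. Each operation can be defined on $PX$ by filling a single sphere in a contractible mapping cylinder, and we get a natural span of trivial fibrations
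\[X\longleftarrow PX\longrightarrow \Pi SX.\]
Section \ref{sec:acyclic} contains the lemma that produces the operations, both on $\Pi$ and on $P$. It is the only step of the proof that uses the freeness of the coherator. Section \ref{sec:nerve} constructs the nerve, and Section \ref{sec:main} compares the two composites with the identity. At the end we also obtain the coskeletal form of the theorem given in \cite[\S4]{HL}.

Several ingredients have well-known sources. Defining operations by the contractibility of globular sums is Grothendieck's construction of $\Pi$; see \cite{MA,AR}, and \cite{Bo} for its formulation through endomorphism theories. Lemma \ref{acyclic} is a relative and truncated version of it, phrased after the acyclic models of Eilenberg and Mac~Lane \cite{EM}. The closest precedents for our use of it are the lifting of operations along a fibration of cylinder categories in \cite[Lemma 5.3.9]{Hen} and \cite[\S4]{HL}, and the path objects of \cite{EL,OAI}. The difference is that our homotopies live in a topological space. The nerve is a function complex in the sense of Dwyer and Kan \cite{DK}, and the map $\alpha$ below is an assembly map in the sense of \cite{WW}. An approach to the homotopy hypothesis through a nerve defined by weak orientals has been announced by Taylor \cite{Ta}.

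\section{Background}
\label{sec:background}

We fix $0\leq n\leq\infty$ and follow the conventions of \cite{EL,HL}. Dimensions of cells are finite, so for $n=\infty$ all clauses about dimensions $\geq n$ are void.

\begin{defi}\label{def:glob}
An \emph{$n$-globular set} $P$ consists of sets $P_k$ of $k$-cells, for $0\leq k\leq n$, and maps $s,t\colon P_k\to P_{k-1}$ with $ss=st$ and $ts=tt$. Two $k$-cells are \emph{parallel} if $k=0$ or if they have the same source and the same target. A \emph{$k$-boundary} is a pair of parallel $(k-1)$-cells, and there is by convention a unique $0$-boundary. Each $k$-cell $x$ has a boundary $\partial x=(sx,tx)$.

A map $p\colon P\to Q$ is a \emph{trivial fibration} if
\begin{itemize}
\item for $k\leq n$ and every $k$-boundary $a$ of $P$, each $k$-cell of $Q$ with boundary $p(a)$ is the image of a $k$-cell with boundary $a$;
\item parallel $n$-cells of $P$ with the same image are equal.
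\end{itemize}
We call $P$ \emph{contractible} if $P\to 1$ is a trivial fibration.
\end{defi}

We write $D_k$ for the $n$-globular set representing $k$-cells, and $\sigma,\tau\colon D_k\to D_{k+1}$ for the maps representing $s,t$. For $k\geq n$ we put $D_k=D_n$ and $\sigma=\tau=\mathrm{id}$. A \emph{globular sum} is an iterated pushout
\[A=D_{i_1}\amalg_{D_{j_1}}D_{i_2}\amalg_{D_{j_2}}\cdots\amalg_{D_{j_{l-1}}}D_{i_l},\qquad j_r<i_r,i_{r+1}\leq n,\]
where each $D_{j_r}$ maps to the left by an iterate of $\sigma$ and to the right by an iterate of $\tau$. Its height is $\height(A)=\max_r i_r$. Globular sums span a full subcategory $\Tn$ of $n$-globular sets.

\begin{defi}\label{def:coherator}
An \emph{$n$-globular theory} is a category with a bijective-on-objects functor from $\Tn$ that preserves the above colimits. Morphisms of theories are functors under $\Tn$. A pair $f,g\colon D_k\to A$ in a theory, with $k\leq n$, is \emph{admissible} if $\height(A)\leq k+1$ and either $k=0$ or $(f\sigma,f\tau)=(g\sigma,g\tau)$. A \emph{filler} for it is a map $\rho\colon D_{k+1}\to A$ with $\rho\sigma=f$ and $\rho\tau=g$. For $k=n$, having a filler thus means that $f=g$.

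An \emph{$n$-coherator} is a theory $\fG$ with the following two properties.
\begin{itemize}
\item It is \emph{contractible}: every admissible pair has a filler.
\item It is \emph{cellular}: it is the colimit of a tower $\Tn=\fG_0\to\fG_1\to\cdots$ in which $\fG_{r+1}$ is obtained by freely adjoining fillers for a set of admissible pairs of $\fG_r$. That is, to extend a morphism $\fG_r\to\fT$ to $\fG_{r+1}$ is to choose a filler in $\fT$ for the image of each of these pairs.
\end{itemize}
\end{defi}

\begin{defi}
Fix an $n$-coherator $\fG$. An \emph{$n$-groupoid} is a presheaf on $\fG$ that takes globular sums to limits. Equivalently, it is an $n$-globular set $X$ together with an extension to $\fG$ of the presheaf $X(A)=\mathrm{Hom}(A,X)$ on $\Tn$. These form a complete and cocomplete category $\Gpd$.

The representable presheaf $\widehat A$ is the free $n$-groupoid on $A$. We abbreviate $\widehat{D_k}$ to $D_k$, and for every $k\geq0$ we call a map $D_k\to X$ a $k$-cell. Boundaries are represented by $\partial D_0=\emptyset$ and $\partial D_{k+1}=D_k\amalg_{\partial D_k}D_k$. The map $\partial D_k\to D_k$ identifies two parallel $n$-cells when $k=n+1$, and is invertible when $k>n+1$.

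For $a\colon\partial D_k\to X$, let $\pi_k(X;a)$ be the set of $k$-cells with boundary $a$, two of them being identified if a $(k+1)$-cell joins them. For $k>n$ it has at most one element. The \emph{homotopy groups} at a $0$-cell $x$ are $\pi_k(X,x)=\pi_k(X;\partial 1^k_x)$, where the $k$-cell $1^k_x$ is the iterated identity of $x$; identities are given by fixed fillers of the pairs $\mathrm{id},\mathrm{id}\colon D_j\to D_j$. A \emph{weak equivalence} is a morphism that is bijective on $\pi_0$ and on all homotopy groups.
\end{defi}

\begin{defi}
The \emph{canonical left semi-model structure} on $\Gpd$, if it exists, has these weak equivalences, the maps $\partial D_k\to D_k$ as generating cofibrations, and the maps $\sigma\colon D_k\to D_{k+1}$ as generating trivial cofibrations. Its trivial fibrations are therefore those of Definition \ref{def:glob}.
\end{defi}

From now on we assume that it exists. We use the following standard properties of such a structure (see \cite{Ba}).
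\begin{enumerate}
\item[(M1)] Weak equivalences satisfy $2$-out-of-$3$. The trivial fibrations are the fibrations that are weak equivalences, and they form a weak factorization system with the cofibrations.
\item[(M2)] A map with cofibrant domain is a trivial cofibration if and only if it has the left lifting property against fibrations.
\item[(M3)] Among cofibrant objects, a pushout of a weak equivalence along a cofibration is a weak equivalence. Moreover, a levelwise weak equivalence between spans of cofibrations induces a weak equivalence on pushouts.
\end{enumerate}
Property (M3) holds in every category of cofibrant objects \cite[\S II.8]{GJ}.

\begin{lemma}\label{sums}
Every $n$-groupoid $X$ is fibrant, and $X$ is contractible if and only if $X\to1$ is a weak equivalence. Every $\widehat A$ is cofibrant and contractible.
\end{lemma}
\begin{proof}
The identity operations are retractions of the maps $\sigma$. So $X\to 1$ is a fibration, and the second assertion follows from (M1). The $n$-groupoid $D_0$ is contractible, because it is non-empty and all parallel pairs $D_k\rightrightarrows D_0$ are admissible. Attaching the globes of $A$ from right to left, we obtain $\widehat A$ from $D_0$ by pushouts of maps $\sigma$. By (M2), $D_0\to\widehat A$ is a trivial cofibration.
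\end{proof}

In particular, contractibility is invariant under weak equivalence, and every map between contractible $n$-groupoids is a weak equivalence. We now turn to spaces, and write $I=[0,1]$.

\begin{constr}\label{globes}
Define simplicial sets inductively: $\partial\beta_0=\emptyset$, $\beta_k$ is the cone on $\partial\beta_k$, and $\partial\beta_{k+1}=\beta_k\amalg_{\partial\beta_k}\beta_k$. The two copies of $\beta_k$ give maps $\sigma,\tau\colon\beta_k\to\beta_{k+1}$. The realization $B_k=|\beta_k|$ is a $k$-ball with boundary $\partial B_k=|\partial\beta_k|$. Replacing each $D_k$ by $B_k$ in a globular sum $A$, we get a contractible CW complex $|A|$ with one cell for each cell of $A$.

For a space $Z$ and $b\colon\partial B_k\to Z$, let $\pi_k(Z;b)$ be the set of extensions of $b$ to $B_k$, modulo homotopy rel boundary. Two extensions are identified exactly when they are the restrictions along $\sigma$ and $\tau$ of a map $B_{k+1}\to Z$. A homotopy $h\colon\partial B_k\times I\to Z$ induces a \emph{transport} bijection
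\[h_\#\colon\pi_k(Z;h_0)\to\pi_k(Z;h_1),\]
characterized by
\begin{equation}\label{transport}
h_\#[y_0]=[y_1]\iff h\text{ extends to a homotopy from $y_0$ to $y_1$.}
\end{equation}
This is transport on the components of the fibres of the fibration $Z^{B_k}\to Z^{\partial B_k}$. In particular, a contraction of $B_k$ onto a point $v$ gives bijections
\begin{equation}\label{basepoint}
\pi_k(Z;\partial y)\cong\pi_k(Z,y(v)),
\end{equation}
natural in the pair $(Z,\ y\colon B_k\to Z)$.
\end{constr}

An \emph{$n$-equivalence} is a map that is bijective on $\pi_k$ for all $k\leq n$ and all base points. We write $\sSet_{\leq n}$ and $\Top_{\leq n}$ for the model categories for homotopy $n$-types, that is, the left Bousfield localizations of the usual ones at $\partial\Delta^{n+2}\to\Delta^{n+2}$ (for $n=\infty$, we do not localize). They have the usual cofibrations, their weak equivalences are the $n$-equivalences, and their fibrant objects are the fibrant $n$-types. An ordinary fibration between fibrant $n$-types is a fibration of the localized structure. See \cite[\S1.5, Proposition 3.3.16, Theorem 4.1.1]{Hir}.

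\section{Acyclic models and the fundamental $n$-groupoid}
\label{sec:acyclic}

In this section we give a criterion for a functor with values in $n$-globular sets to lift to $n$-groupoids, and we apply it to construct $\Pi$. The semi-model structure plays no role here.

Let $\A$ be a category, $P$ a functor from $\A$ to $n$-globular sets, $Q\colon\A\to\Gpd$ a functor, and $p\colon P\to Q$ a natural map of $n$-globular sets. Suppose that for each globular sum $A$ we are given an object $m_A\in\A$ and a map $\gamma_A\colon A\to Pm_A$. Call a cell $c$ of $Pm_A$ or of $Qm_A$ \emph{invariant} if, for all $u,v\colon m_A\to m$,
\[u_*\gamma_A=v_*\gamma_A\quad\Longrightarrow\quad u_*c=v_*c.\]

\begin{lemma}\label{acyclic}
Assume that, for each globular sum $A$:
\begin{enumerate}
\item every map $A\to Pm$ equals $u_*\gamma_A$ for some $u\colon m_A\to m$, which is unique if $\height(A)<n$;
\item $p\colon Pm_A\to Qm_A$ is a trivial fibration;
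\item an $n$-cell $c$ of $Pm_A$ is invariant as soon as $p(c)$ and the cells of $\partial c$ are.
\end{enumerate}
Then $P$ lifts to a functor $\A\to\Gpd$ for which the components of $p$ are morphisms of $n$-groupoids.
\end{lemma}
\begin{proof}
Define a category $\fT$ whose objects are the globular sums. A morphism $A'\to A$ is a morphism $f\colon A'\to A$ of $\fG$, together with maps $(Pm)(A)\to(Pm)(A')$ that are natural in $m$ and lie over $f^*\colon(Qm)(A)\to(Qm)(A')$. Precomposition gives a functor $\Tn\to\fT$. Since $(Pm)(A')$ and $(Qm)(A')$ are limits over the globes of $A'$, this makes $\fT$ an $n$-globular theory. What we need is a section of the projection $\fT\to\fG$.

By (1), evaluation at $\gamma_A$ identifies the morphisms $D_k\to A$ of $\fT$ with the pairs $(f,c)$, where $f\colon D_k\to A$ is in $\fG$ and $c$ is an invariant $k$-cell of $Pm_A$ with $p(c)=f^*(p\gamma_A)$. In particular $\fT$ is small.

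Let $(f,c),(g,d)\colon D_k\to A$ be an admissible pair of $\fT$, and let $\rho$ be a filler of $(f,g)$ in $\fG$. We claim that $\rho$ lifts to a filler in $\fT$. If $k=n$, then $f=g$, so $c$ and $d$ are parallel $n$-cells with the same image, and $c=d$ by (2). If $k<n$, then (2) provides a $(k+1)$-cell $z$ from $c$ to $d$ with $p(z)=\rho^*(p\gamma_A)$. When $\height(A)<n$, it is invariant by the uniqueness in (1). Otherwise $k+1=n$, and $z$ is invariant by (3), because $c$, $d$ and $\rho^*(p\gamma_A)$ are. So $(\rho,z)$ is the required filler.

By the claim, any lift of $\fG_r\to\fG$ to $\fT$ extends to a lift of $\fG_{r+1}\to\fG$. Starting from $\Tn$ and passing to the colimit gives the section.
\end{proof}

\begin{constr}
For a space $Z$, let $\Pi Z$ be the $n$-globular set whose $k$-cells are the maps $B_k\to Z$, taken modulo homotopy rel boundary when $k=n$. Thus $\pi_k(\Pi Z;b)=\pi_k(Z;b)$ for $k\leq n$, and $\Pi Z$ is contractible if $Z$ is.
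\end{constr}

\begin{prop}\label{Pi}
The functor $\Pi$ lifts to a functor $\Top\to\Gpd$, which takes $n$-equivalences to weak equivalences.
\end{prop}
\begin{proof}
We apply Lemma \ref{acyclic} with $P=\Pi$, $Q=1$ and $m_A=|A|$, where $\gamma_A$ sends each cell of $A$ to its characteristic map. A map $A\to\Pi Z$ gives a map $|A|\to Z$ once representatives are chosen for the images of the $n$-cells, which proves (1). Condition (2) holds because $|A|$ is contractible.

For (3), suppose that $u_*\gamma_A=v_*\gamma_A$. Then there is a homotopy $(u_\lambda)_{\lambda\in I}$ from $u$ to $v$ relative to the $(n-1)$-skeleton of $|A|$, and $(u_\lambda)_*\gamma_A$ is independent of $\lambda$. If $c\colon B_n\to|A|$ has invariant source and target, it follows that $u_\lambda c$ is a homotopy rel boundary. Hence $u_*[c]=v_*[c]$.

Finally, \eqref{basepoint} gives natural bijections $\pi_k(\Pi Z,z)\cong\pi_k(Z,z)$ for $k\leq n$.
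\end{proof}

We fix such a lift, and call it the \emph{fundamental $n$-groupoid} functor.

\section{The nerve of an $n$-groupoid}
\label{sec:nerve}

In this section we use the semi-model structure to associate with each $n$-groupoid a space having the same homotopy groups.

\begin{constr}\label{nerve}
Choose a Reedy cofibrant replacement $q\colon C^\bullet\to\Pi|\Delta^\bullet|$ of cosimplicial $n$-groupoids. Thus the latching maps of $C^\bullet$ are cofibrations and $q$ is levelwise a trivial fibration, so each $C^m$ is contractible. The usual construction \cite[\S15.3]{Hir} only requires the weak factorization system in (M1). We obtain an adjunction
\[L\colon\sSet\rightleftarrows\Gpd\colon N,\qquad L\Delta^m=C^m,\qquad (NX)_m=\mathrm{Hom}(C^m,X),\]
and we put $SX=|NX|$. Sending $z\colon|\Delta^m|\to Z$ to $\Pi(z)\circ q$ defines a natural map
\[\alpha_Z\colon\Sing Z\to N\Pi Z.\]
\end{constr}

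\begin{lemma}\label{quillen}
The functor $L$ takes monomorphisms to cofibrations, and weakly contractible simplicial sets to contractible $n$-groupoids. The functor $N$ takes (trivial) fibrations to (trivial) Kan fibrations. In particular $NX$ is a Kan complex, which is contractible if $X$ is.
\end{lemma}
\begin{proof}
The maps $L\partial\Delta^m\to L\Delta^m$ are the latching maps of $C^\bullet$. So $L$ takes monomorphisms to cofibrations, and $N$ preserves trivial fibrations.

We show by induction on $m$ that $L\Lambda^m_j\to L\Delta^m$ is a trivial cofibration. The horn is a cone with apex $j$, so it is built from this vertex by pushouts of horn inclusions of dimension $<m$. By induction and (M2), $C^0\to L\Lambda^m_j$ is a trivial cofibration. Hence $L\Lambda^m_j$ is contractible, as is $L\Delta^m$, and the induction is complete. By adjunction and (M2), $N$ preserves fibrations and $L$ takes anodyne extensions to trivial cofibrations. This applies to the inclusion of a vertex in a weakly contractible simplicial set.
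\end{proof}

\begin{constr}\label{e}
Each $ND_k$ is a contractible Kan complex. We can therefore choose, by induction on $k\geq0$, maps $\iota_k\colon\beta_k\to ND_k$ commuting with $\sigma$ and $\tau$: this requirement prescribes $\iota_k$ on $\partial\beta_k$, and we take any extension. For a cell $x\colon D_k\to X$, put
\[e(x)=|Nx\circ\iota_k|\colon B_k\to SX.\]
This is natural in $X$ and commutes with sources and targets. So each $k$-boundary $a$ of $X$ also gives a map $e(a)\colon\partial B_k\to SX$.
\end{constr}

\begin{prop}\label{homotopy sets}
For every $k\geq0$ and every $a\colon\partial D_k\to X$, the induced map
\[e\colon\pi_k(X;a)\to\pi_k(SX;e(a))\]
is a bijection.
\end{prop}
\begin{proof}
It suffices to prove surjectivity for all $k$ and $a$. Indeed, if $e(x)$ and $e(x')$ are homotopic rel boundary, then surjectivity for the $(k+1)$-boundary $(x,x')$ gives a cell joining $x$ to $x'$.

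The transposes $L\beta_k\to D_k$ of the $\iota_k$ are maps between contractible cofibrant objects, hence weak equivalences. By induction and (M3), so are the induced maps $L\partial\beta_k\to\partial D_k$. By (M3) again, the pushout
\[W=\partial D_k\amalg_{L\partial\beta_k}L\beta_k\]
is weakly equivalent to $L\beta_k$, so it is contractible. It comes with a boundary $a_0\colon\partial D_k\to W$ and a map $y_0\colon\beta_k\to NW$ whose realization has boundary $e(a_0)$. Choose a cell $x_0$ of $W$ with boundary $a_0$. Since $SW$ is contractible, $e(x_0)$ and $|y_0|$ are homotopic rel boundary.

Now take any class in $\pi_k(SX;e(a))$. The Kan complex $NX$ is a strong deformation retract of $\Sing|NX|$, so this class is represented by the realization of a simplicial map $y\colon\beta_k\to NX$. The pair $(a,y)$ defines a morphism $w\colon W\to X$ taking $(a_0,y_0)$ to $(a,y)$. Then $w(x_0)$ is a preimage of our class.
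\end{proof}

\begin{cor}\label{S}
The space $SX$ is an $n$-type, and a morphism $f$ of $n$-groupoids is a weak equivalence if and only if $Sf$ is an $n$-equivalence.
\end{cor}
\begin{proof}
Proposition \ref{homotopy sets} and \eqref{basepoint} give natural bijections $\pi_0X\cong\pi_0SX$ and $\pi_k(X,x)\cong\pi_k(SX,e(x))$. By the first, every component of $SX$ contains a point $e(x)$. Both assertions then follow from the second.
\end{proof}

\section{Main theorem}
\label{sec:main}

It remains to compare $S\Pi$ and $\Pi S$ with the identity functors. For the first composite, the comparison map is already at hand.

\begin{prop}\label{SPi}
For every space $Z$, the map $\alpha_Z\colon\Sing Z\to N\Pi Z$ is an $n$-equivalence.
\end{prop}
\begin{proof}
A map $y\colon B_k\to Z$ with $k\leq n$ determines two maps $B_k\to S\Pi Z$. One is $e(y)$, where $y$ is regarded as a cell of $\Pi Z$. The other is $e'(y)=|\alpha_Z\circ y^\flat|$, where $y^\flat\colon\beta_k\to\Sing Z$ is the transpose of $y$. Both are natural in $Z$ and commute with sources and targets.

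Since $S\Pi B_k$ is contractible, we can choose inductively homotopies $H_k\colon B_k\times I\to S\Pi B_k$ from $e'(\mathrm{id}_{B_k})$ to $e(\mathrm{id}_{B_k})$ such that
\[H_k\circ(\varepsilon\times I)=S\Pi(\varepsilon)\circ H_{k-1}\qquad(\varepsilon=\sigma,\tau).\]
Indeed, these conditions prescribe $H_k$ exactly on the sphere $\partial(B_k\times I)$. Then $S\Pi(y)\circ H_k$ is a homotopy from $e'(y)$ to $e(y)$, and its restriction $h$ to $\partial B_k\times I$ depends only on $b=\partial y$. By \eqref{transport}, $h_\#\circ e'=e$ on $\pi_k(Z;b)=\pi_k(\Pi Z;b)$. So $e'$ induces a bijection on these sets, by Proposition \ref{homotopy sets}. When $b$ is constant at $z$, this bijection is the map induced by $\alpha_Z$ on $\pi_k(\Sing Z,z)=\pi_k(Z,z)$.
\end{proof}

For the other composite we use the mapping path space of $e$. We let the target space vary, in order to have universal examples.

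\begin{constr}\label{P}
Let $\A$ be the comma category whose objects are the pairs $(X,\varphi)$, with $X$ an $n$-groupoid and $\varphi\colon SX\to Z$ a continuous map. Consider the $n$-globular set whose $k$-cells are the pairs
\[(x,h),\qquad x\in X_k,\quad h\colon B_k\times I\to Z,\quad h_0=\varphi\circ e(x),\]
with sources and targets taken componentwise. It maps to $X\times\Pi Z$ by $p(x,h)=(x,h_1)$. Let $P(X,\varphi)$ be its quotient obtained by identifying parallel $n$-cells with the same image under $p$. We get a natural map
\[p\colon P(X,\varphi)\to X\times\Pi Z.\]
We write $PX$ for $P(X,\mathrm{id}_{SX})$.
\end{constr}

\begin{lemma}\label{P is groupoid}
The functor $P$ lifts to a functor $\A\to\Gpd$ for which $p$ is a morphism of $n$-groupoids.
\end{lemma}
\begin{proof}
We apply Lemma \ref{acyclic} with $Q(X,\varphi)=X\times\Pi Z$. As $c$ ranges over the cells of a globular sum $A$, the discs $e(c)$ assemble into a map $e_A\colon|A|\to S\widehat A$. Let
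\[Z_A=S\widehat A\amalg_{|A|\times\{0\}}(|A|\times I)\]
be its mapping cylinder, and let $m_A=(\widehat A,\ S\widehat A\hookrightarrow Z_A)$. A morphism $m_A\to(X,\varphi)$ consists of a morphism $x\colon\widehat A\to X$ and a homotopy $|A|\times I\to Z$ starting at $\varphi\circ Sx\circ e_A$. This is the same as a map from $A$ to the $n$-globular set of pairs in Construction \ref{P}, before the quotient is taken. Let $\gamma_A$ be induced by the identity of $m_A$. Since the quotient only affects $n$-cells, (1) holds.

For (2), take a $k$-boundary of $Pm_A$ with $k\leq n$, and a cell $(x,y)$ of $\widehat A\times\Pi Z_A$ bounded by its image. If $k=n$, choose a representative of $y$. A lift is a map $h\colon B_k\times I\to Z_A$ with prescribed values on $\partial B_k\times I$ and at both ends, that is, on the sphere $\partial(B_k\times I)$. It exists because $Z_A\simeq S\widehat A$ is contractible, by Lemmas \ref{sums} and \ref{quillen}. The remaining part of (2), as well as (3), holds because an $n$-cell of $P(X,\varphi)$ is determined by its boundary and its image under $p$.
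\end{proof}

\begin{prop}\label{PiS}
The two projections $X\leftarrow PX\to\Pi SX$ are trivial fibrations.
\end{prop}
\begin{proof}
For $k\leq n$, a $k$-boundary of $PX$ is a pair $(a,h)$, where $a$ is a $k$-boundary of $X$ and $h\colon\partial B_k\times I\to SX$ starts at $e(a)$. Let $x$ be a cell of $X$ with boundary $a$, and $y$ a cell of $\Pi SX$ with boundary $h_1$. By \eqref{transport}, the pair $(x,y)$ is the image of a cell of $PX$ with boundary $(a,h)$ if and only if $[x]$ is sent to $[y]$ by
\[\pi_k(X;a)\xrightarrow{\ e\ }\pi_k(SX;e(a))\xrightarrow{\ h_\#\ }\pi_k(SX;h_1).\]
This composite is a bijection, by Proposition \ref{homotopy sets}. So every $x$ has a partner $y$ and every $y$ has a partner $x$, which is the lifting property for the two projections. When $k=n$, the classes are the cells themselves, so partners are unique. Two parallel $n$-cells of $PX$ that agree under one projection therefore agree under both, and are equal.
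\end{proof}

\begin{thm}\label{main thm}
If $\Gpd$ admits the canonical left semi-model structure, then $S$ and $\Pi$ induce mutually inverse equivalences between the $(\infty,1)$-categories of $n$-groupoids and of homotopy $n$-types, and
\[L\colon\sSet_{\leq n}\rightleftarrows\Gpd\colon N\]
is a Quillen equivalence.
\end{thm}
\begin{proof}
By Proposition \ref{Pi} and Corollary \ref{S}, the functors $\Pi$ and $S$ preserve the weak equivalences of $\Top_{\leq n}$ and $\Gpd$. By Proposition \ref{SPi}, Lemma \ref{P is groupoid} and Proposition \ref{PiS}, there are natural weak equivalences
\[Z\longleftarrow|\Sing Z|\longrightarrow S\Pi Z\qquad\text{and}\qquad X\longleftarrow PX\longrightarrow\Pi SX.\]
So $S$ and $\Pi$ become mutually inverse after localization.

By Lemma \ref{quillen} and Corollary \ref{S}, $N$ preserves trivial fibrations and takes fibrations to Kan fibrations between fibrant $n$-types. The latter are fibrations of $\sSet_{\leq n}$, so $(L,N)$ is a Quillen pair. Every $n$-groupoid is fibrant, so the right derived functor is induced by $N$ itself. It is an equivalence because $S=|N(-)|$ induces one.
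\end{proof}

In \cite[\S4]{HL} the theorem is stated for coskeletal groupoids. This form is not needed above, but the same argument proves it. Let $n<\infty$ and fix an $\infty$-coherator. A globular set is \emph{$(n+1)$-coskeletal} if each of its $k$-boundaries with $k>n+1$ bounds exactly one cell. Let $\cosk X$ be the $(n+1)$-coskeletal globular set that agrees with $X$ in dimensions $\leq n+1$, and let $\mathcal M$ be the category of $(n+1)$-coskeletal $\infty$-groupoids.

If $X$ is an $\infty$-groupoid, then $\cosk X$ is its reflection into $\mathcal M$ (compare \cite[\S2]{HL} and \cite[\S3]{OAI}). This follows by induction along the tower: a generating operation $D_k\to A$ has $\height(A)\leq k$, so for $k\leq n+1$ it only involves cells of $X$, while for $k>n+1$ its value is forced by its boundary. The canonical structure on $\mathcal M$ is defined as before, using the reflections of $D_k$ and $\partial D_k$.

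\begin{thm}
Suppose that $\mathcal M$ admits the canonical left semi-model structure. Then there is a left Quillen functor $\mathcal M\to\Top_{\leq n}$ taking $D_0$ to the point, and every such functor is a Quillen equivalence.
\end{thm}
\begin{proof}
We use the constructions of the infinite-dimensional case, replacing $\widehat A$, $\partial D_k$, $\Pi Z$ and $P(X,\varphi)$ by their images under $\cosk$. The sets $\pi_k(X;a)$ still have at most one element for $k>n$, and $\pi_k(\Pi Z;b)=\pi_k(Z;b)$ for $k\leq n$. So $\Pi$ takes $n$-equivalences to weak equivalences. As $\cosk$ preserves contractibility, Lemma \ref{sums}, Section \ref{sec:nerve} and Proposition \ref{SPi} hold in $\mathcal M$ with the same proofs. In Lemma \ref{P is groupoid} we replace $|A|$ by its $(n+1)$-skeleton, so that $m_A$ represents the maps $A\to P(X,\varphi)$. The lifting properties in that lemma and in Proposition \ref{PiS} are proved as before for $k\leq n+1$, and are automatic for $k>n+1$. Hence Theorem \ref{main thm} holds for $\mathcal M$.

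The functor $Z\mapsto(\Pi Z)(A)$ is now represented by the $(n+1)$-skeleton of $|A|$. So $\Pi$ has a left adjoint, which takes $D_k$ and $\partial D_k$ to the $(n+1)$-skeleta of $B_k$ and $\partial B_k$, for their globular cell structures. It takes the generating cofibrations to inclusions of subcomplexes, and the maps $\sigma$ to such inclusions between $n$-connected complexes. It is therefore a left Quillen functor to $\Top_{\leq n}$, and it takes $D_0$ to the point.

Let $F$ be any such functor, with right adjoint $U$. Then $FC^\bullet$ and $|\Delta^\bullet|$ are cosimplicial resolutions of the point in $\Top_{\leq n}$, and a Reedy cofibrant replacement of their product is a third one that maps to both. A map of resolutions induces a weak equivalence on function complexes into each fibrant object \cite[\S16.5]{Hir}. So $NUZ=\mathrm{Hom}(FC^\bullet,Z)$ is naturally weakly equivalent to $\Sing Z$ for $n$-types $Z$. Since $N$ and $\Sing$ induce equivalences of homotopy categories, so does $U$.
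\end{proof}

\end{document}
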